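\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\OPT}{OPT}

\title{The Limits of Fair and Efficient Random Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism assigns indivisible goods by envy-free and Pareto efficient lotteries, but its equilibria are hard to compute. We show that no other mechanism avoids this difficulty, even approximately. For some constant $\epsilon>0$, it is PPAD-hard to find a lottery that has average envy at most $\epsilon$ and cannot be improved by more than $\epsilon$ for every agent at once. This answers both open problems of Braverman, Liu, Xue, and Zhou. We then determine exactly which random budgets make HZ tractable. If all agents draw their budgets from one distribution, equilibria can be approximated to every constant accuracy in polynomial time when the distribution function is concave. For every other distribution the problem is PPAD-hard. As a consequence, the tractability threshold for the Gini index of the budget distribution is exactly $1/3$. The lower bounds use the recent PCP theorem for PPAD.
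\end{abstract}

\section{Introduction}

A \emph{one-sided matching market} has $n$ agents and $n$ indivisible goods, and each agent must receive one good without paying for it. Several agents may want the same good, so a fair outcome is generally a lottery over matchings. Two requirements are standard. The outcome should be \emph{envy-free}: no agent prefers another agent's lottery. It should also be \emph{Pareto efficient}: no other outcome helps some agent and hurts none.

Hylland and Zeckhauser \cite{HZ79} showed that both requirements can always be met. Their mechanism gives every agent one unit of artificial money and sells probability shares at market-clearing prices. Liu, Tao, and Yan \cite{LTY26} proved that computing these equilibria exactly is FIXP-complete, and gave a polynomial-time algorithm with additive error $0.0755211+\delta$. At some smaller constant error the problem is PPAD-hard \cite{BLXZ26,Ope26}.

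These results describe one mechanism. A designer needs a fair and efficient outcome, and is free to use other means. This leaves two questions. Can some other method come arbitrarily close to the guarantees of HZ in polynomial time? And how far must the budgets be from equality before the market itself becomes tractable? Table~\ref{tab:results} summarizes our answers.

\begin{table}[ht]
\centering\small
\caption{Complexity of random assignment with cardinal utilities.}\label{tab:results}
\begin{tabular}{lll}
\toprule
Problem & Complexity & Source\\
\midrule
Exact HZ equilibrium & FIXP-complete & \cite{VY25,LTY26}\\
HZ equilibrium, small constant error & PPAD-hard & \cite{BLXZ26,Ope26}\\
Exactly envy-free and efficient lottery & PPAD-complete & \cite{CHR23,TV24}\\
\textbf{Approximately fair and efficient lottery} & \textbf{PPAD-complete} & Theorem~\ref{thm:main}\\
\midrule
\textbf{Random budgets, concave distribution function} & \textbf{Polynomial time} & Theorem~\ref{thm:dichotomy}\\
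\textbf{Random budgets, any other distribution} & \textbf{PPAD-hard} & Theorem~\ref{thm:dichotomy}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Hardness Without Prices}

The known lower bounds are of two kinds.
\begin{itemize}[label=-,leftmargin=*]
\item Tr\"obst and Vazirani \cite{TV24} need no prices, but they require exact envy-freeness and exact efficiency.
\item Chen, Chen, Peng, and Yannakakis \cite{CCPY22} and Braverman, Liu, Xue, and Zhou \cite{BLXZ26} allow errors, but they require common prices and nearly equal budgets.
\end{itemize}
Neither kind excludes a polynomial-time approximation scheme for the outcome itself. Braverman et al.\ ask:
\begin{quote}
``Is there a constant $\epsilon>0$ for which it is PPAD-hard to find an $\epsilon$-relaxed Pareto Optimal + Envy Free allocation?''
\end{quote}
They bound every agent's envy by $\epsilon$ and forbid Pareto improvements that raise total utility by $\epsilon n$. Their second open problem asks for a reduction to this task from the PCP-for-PPAD problem. We answer both, under weaker requirements. Utilities lie in $[0,1]$.

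\begin{theorem}\label{thm:main}
There is a constant $\epsilon>0$ for which the following problem is PPAD-complete. Find an allocation whose average envy is at most $\epsilon$, and such that no allocation raises the utility of every agent by more than $\epsilon$.
\end{theorem}

The theorem applies to every mechanism, whether or not it uses prices. It also covers multiplicative errors $1+\epsilon$. A $\delta$-approximate HZ equilibrium meets both requirements with $\epsilon=2\delta$, so the theorem implies the three lower bounds above. For the same reason, the algorithm of \cite{LTY26} achieves $\epsilon=0.152$. Thus fair and efficient assignment has a constant approximation, but no approximation scheme unless every PPAD problem is solvable in polynomial time.

The proof first shows that HZ remains hard when a constant fraction of the agents may behave arbitrarily and the market clears only on average. It then turns an approximately fair and efficient allocation into such a weak equilibrium. Linear programming duality supplies prices. As in \cite{TV24}, agents with interpolated utilities force the budgets to agree. We join each agent to one reference type by a chain of constant length, and a telescoping sum keeps the error independent of the market size.

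\subsection{The Tractability Threshold for Budgets}

We next keep the market and relax the equality of budgets. Every agent draws its budget from the same distribution $\nu$ and buys its best affordable lottery. Prices clear the market in expectation, and the lowest price is zero. We call the result a \emph{$\nu$-equilibrium}. It is envy-free before the draw, and HZ is the case in which $\nu$ is a point mass. Random budgets are familiar from combinatorial assignment \cite{Bud11,NTV25}.

Call $\nu$ \emph{declining} if its distribution function is concave on $[0,\infty)$. Apart from a possible atom at zero, this means that $\nu$ has a nonincreasing density. Hildenbrand \cite{Hil83} showed that such income distributions make aggregate demand monotone. We show that his condition is the exact boundary of tractability.

\begin{theorem}\label{thm:dichotomy}
Let $\nu$ be any distribution on $[0,\infty)$.
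\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\nu$ is declining, then for every constant $\delta>0$ an exactly envy-free $\delta$-approximate $\nu$-equilibrium can be computed in polynomial time.
\item Otherwise there is a constant $\delta>0$ for which computing a $\delta$-approximate $\nu$-equilibrium is PPAD-hard.
\end{enumerate}
\end{theorem}

For example, uniform budgets on $[0,1]$ are easy, and uniform budgets on $[1,10^6]$ are hard. The dichotomy yields a sharp threshold that holds even if the algorithm may choose the distribution after seeing the market. Gini index zero is the HZ problem.

\begin{theorem}\label{thm:gini}
Consider the problem of finding a distribution $\nu$ with mean one and Gini index at most $g$, together with a $\delta$-approximate $\nu$-equilibrium. For $g\ge1/3$ it can be solved in time polynomial in the input length and $1/\delta$. For every $g<1/3$ it is PPAD-hard for some constant $\delta>0$.
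\end{theorem}

The algorithm solves one convex quadratic program and works for arbitrary preferences over listed bundles. It therefore also applies to course allocation, where Babichenko, Papadimitriou, and Rubinstein \cite{BPR16} derived hardness for a small positive Gini index. With many students per course, we reach Budish's clearing error at Gini index close to $1/3$ (Corollary~\ref{cor:course}).

For hardness, a failure of concavity gives an agent whose demand for a good rises with its price. We use this agent to cancel the dependence of a good's demand on its own price. Two further agent types make the interaction between goods one-directional. The market then computes a threshold function at each vertex of a graph.

Our hardness constants are not explicit. In particular, we do not determine the optimal additive error for equal budgets, which \cite{LTY26} leaves open.

\section{Preliminaries}

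\paragraph{Agents and Allocations.}
Agent $i$ has a rational utility vector $v_i\in[0,1]^n$. It \emph{values} the goods with $v_{ij}>0$. Lotteries over goods form the simplex $\Delta_n$. An allocation is a matrix $X$ in the set $\B_n$ of doubly stochastic matrices, and its row $X_i$ is the lottery of agent $i$. The \emph{envy} of $i$ is $\max_k v_i\cdot X_k-v_i\cdot X_i$. We write $a_+=\max\{a,0\}$.

\paragraph{Prices and Budgets.}
Prices satisfy $p\ge0$ and $\min_jp_j=0$, as in \cite{CCPY22,BLXZ26,LTY26}. Put
\[
\OPT_i(p,b)=\max\{v_i\cdot y: y\in\Delta_n,\ p\cdot y\le b\}.
\]
For a budget $b\sim\nu$, let $S(t)=\Pr[b>t]$. The distribution is declining exactly when $S$ is convex. In that case $b$ has the law of $UC$, where $U$ is uniform on $[0,1]$ and $C\ge0$ is independent of $U$ (Khinchine's representation). For independent $b,b'\sim\nu$, the Gini index is
\[
\frac{\E|b-b'|}{2\,\E b}=1-\frac{\int_0^\infty S^2}{\int_0^\infty S}.
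\]
Sets of distributions carry the topology of weak convergence.

\paragraph{Equilibrium and Approximation.}

\begin{definition}[Approximate and Weak Equilibria]\label{def:eq}
A lottery $x$ is a \emph{$\delta$-demand} of agent $i$ if there is a measurable plan $y:[0,\infty)\to\Delta_n$ with
\[
\E\,y(b)=x,\qquad \E\bigl(p\cdot y(b)-b\bigr)_+\le\delta,\qquad \E\bigl(\OPT_i(p,b)-v_i\cdot y(b)\bigr)_+\le\delta .
\]
The pair $(X,p)$ is a \emph{$\delta$-approximate $\nu$-equilibrium} if $X\in\B_n$ and every row is a $\delta$-demand. It is a \emph{$\delta$-weak $\nu$-equilibrium} if every row is a lottery, all but $\delta n$ rows are $\delta$-demands, and $\sum_j|\sum_iX_{ij}-1|\le\delta n$.
\end{definition}

For the point mass at one, the first notion is the approximate HZ equilibrium of \cite{LTY26}. An average of $\delta$-demands of identical agents is a $\delta$-demand. Approximate equilibria exist for every $\nu$ (Appendix~\ref{app:tech}).

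\paragraph{Threshold Games.}
Let $\Gamma$ be a directed graph on $N$ vertices, and give each vertex a number $t_u\in[0,1]$. Following \cite{PP21}, call $u$ \emph{$\kappa$-satisfied} if
\[
\sum_{w\to u}t_w>\tfrac12+\kappa\ \Rightarrow\ t_u\le\kappa,\qquad
\sum_{w\to u}t_w<\tfrac12-\kappa\ \Rightarrow\ t_u\ge1-\kappa .
\]

\begin{theorem}[\cite{BLXZ26,Ope26}]\label{thm:pcp}
There are constants $\kappa,\gamma>0$ and a constant degree bound such that, on graphs obeying this bound, it is PPAD-hard to $\kappa$-satisfy all but $\gamma N$ vertices.
\end{theorem}

Braverman et al.\ derive this statement from the PCP-for-PPAD conjecture of \cite{BPR16}, and the preprint \cite{Ope26} proves the conjecture. This is the only hardness result we use. Our reductions do not depend on its proof.

\section{PPAD-Hardness}

\subsection{Overview of the Reduction}

We reduce threshold games to weak equilibria, and weak equilibria to fair and efficient allocations. The first step handles a whole family of budget distributions at once.

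\begin{theorem}\label{thm:weak}
Let $\K$ be a nonempty compact set of distributions on $[0,\infty)$ with no declining member. There is a constant $\delta>0$ such that it is PPAD-hard to find prices that belong to a $\delta$-weak $\nu$-equilibrium for some $\nu\in\K$.

If $\K$ is a single distribution, the hard markets have the following properties for a constant $\sigma>0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There are \emph{top goods} of utility one to everyone. All other utilities are at most $1/2$, and some good is valued by nobody.
\item There are at least $\sigma n$ top goods, and at least twice as many agents value only top goods.
\end{enumerate}
\end{theorem}

Section~\ref{sec:market} proves this theorem, and Section~\ref{sec:pricefree} deduces Theorem~\ref{thm:main}. The other lower bounds follow directly.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:dichotomy} and~\ref{thm:gini}]
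For Theorem~\ref{thm:dichotomy}, take $\K=\{\nu\}$. For Theorem~\ref{thm:gini}, take the distributions with $\int S\le1$ and $\int S^2\ge1-g$. These include every distribution with mean one and Gini index at most $g$. They satisfy $S(t)\le1/t$, so the set is tight. It is closed by Fatou's lemma and dominated convergence, and hence compact. A declining distribution has $S(t)=\E(1-t/C)_+$. Jensen's inequality then gives $\int S^2\le\E C/3=\frac23\int S$. For $g<1/3$ the set therefore has no declining member.
\end{proof}

\subsection{From Threshold Games to Weak Equilibria}\label{sec:market}

Goods come in \emph{classes} of identical units. The price of a class is its lowest unit price. A free good is always available, so we may describe an agent's lottery by its quantities of the classes it values, with total at most one. Charging class prices leaves $\OPT_i$ unchanged and cannot increase spending.

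For a distribution $\nu$ and $0\le p<q<r$, put
\[
A(p,q)=\frac1{q-p}\int_p^qS(t)\,dt,\qquad D(p,q,r)=A(p,q)-A(q,r).
\]
These functions describe demand. Plot an agent's classes as (price, utility) points, and add $(0,0)$. Suppose the upper concave envelope has vertices at prices $0=e_0<e_1<\dots<e_k$, that it ends at the unique favorite class, and that all other points lie strictly below it. At budget $b$, the optimal lottery gives vertices $j,\dots,k$ total probability
\[
\frac{\min\{b,e_j\}-\min\{b,e_{j-1}\}}{e_j-e_{j-1}},
\]
whose mean is $A(e_{j-1},e_j)$. Hence
\begin{equation}\label{eq:demand}
\text{the expected demand at vertex }j\text{ is }D(e_{j-1},e_j,e_{j+1})\qquad(0<j<k).
\end{equation}
Classes with the same price and utility share this demand.

\subsubsection{Construction}

Fix a distribution $\nu$ that is not declining and a graph $\Gamma$ from Theorem~\ref{thm:pcp}. We build a market $\mathcal M_\nu$ in five steps. Numbers of agents and goods are given as \emph{masses}, which we multiply by a constant at the end to obtain integers.

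\paragraph{1. Choose the Price Levels.}
The following lemma is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:levels}
There are $0<a<c<a'<H<T$, with rational ratios and none an atom of $\nu$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\partial_2D(a,c,a')>0>\partial_2D(0,H,T)$;
\item $\alpha=-\partial_1A(c,H)$ and $\beta=-\partial_2A(c,H)$ satisfy $\alpha>\beta\ge0$, and $d=D(0,c,H)>0$;
\item $T\ge8H$, $A(0,T)<1/2$, and $A(0,\cdot)$ is strictly decreasing on $[H,\infty)$.
\end{enumerate}
\end{lemma}

Put $d_0=\frac12\bigl(A(0,3H)-A(0,T/2)\bigr)>0$. Let $\omega>0$ be a small rational and put $\eta=\omega^2$. Terms $O(\eta)$ and $o(\eta)$ refer to $\eta\to0$, with $\nu$, the price levels, and the degree bound fixed.

\paragraph{2. Create the Goods.}
Each class $J$ below has a \emph{target price} $f_J$.
\begin{itemize}[leftmargin=*]
\item The top class has target $T$.
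\item Four \emph{reference} classes $r,r',\ell^+,h^+$ have targets $a,\ a',\ c(1+\eta),\ H(1+\eta)$.
\item Each vertex $u$ has \emph{local} classes $\ell_u$ and $h_u$, with targets $c$ and $H$.
\end{itemize}
There is also a junk class that nobody values.

\paragraph{3. Fill the Utility Rows.}
Let $\varphi(x)=2x/T-(x/T)^2$. Every agent has utility one for the top class. Table~\ref{tab:agents} lists the other utilities. In its first four rows, the agent also values the \emph{twin} $\ell^+$ exactly as it values its class $\ell_u$, and the twin $h^+$ exactly as it values its class $h_u$ or $h_w$. All utilities are rational.

\begin{table}[ht]
\centering\small
\caption{Agent Types}\label{tab:agents}
\begin{tabular}{lll}
\toprule
Type & Classes & Utilities\\
\midrule
pair $(u,w)$ & $\ell_u,\ h_w$ & $\varphi(c),\ \varphi(H)$\\
rising $u$ & $r,\ \ell_u,\ r'$ & $\varphi(a),\ \varphi(c),\ \varphi(a')$\\
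falling $u$ & $h_u$ & $\varphi(H)$\\
link $u$ & $\ell_u,\ h_u$ & $(c/H)\varphi(H),\ \varphi(H)$\\
floor $J$ ($J$ local or reference) & $J$ & $f_J/T$\\
anchor & none & \\
\bottomrule
\end{tabular}
\end{table}

Call the first three types \emph{regular}. Since $\varphi$ is strictly concave and increasing, formula~\eqref{eq:demand} applies to them at all prices near the targets.

\paragraph{4. Set the Local Masses.}
For $t\in[0,1]^N$, price each $\ell_u$ at $c(1+\eta t_u)$, each $h_u$ at $H(1+\eta t_u)$, and the other classes at their targets. Ignoring the twins, let
\[
Z_u(t)=c\cdot(\text{regular demand for }\ell_u)+H\cdot(\text{regular demand for }h_u).
\]
By \eqref{eq:demand}, a unit mass of pair $(u,w)$ has two first-order cross effects. It adds $-cH\alpha\eta t_u$ to $Z_w$ and $cH\beta\eta t_w$ to $Z_u$.

Put $m=1/(cH(\alpha^2-\beta^2))$. For each arc $u\to w$, create mass $m\alpha$ of pair $(u,w)$ and mass $m\beta$ of pair $(w,u)$. Their cross effects on $Z_u$ cancel. Their cross effects on $Z_w$ sum to $-\eta t_u$.

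The own-price effects of the pair agents add a term $k_u\eta t_u$ to $Z_u$. If $k_u<0$, add mass $|k_u|/(c^2\partial_2D(a,c,a'))$ of rising $u$. If $k_u>0$, add mass $k_u/(H^2|\partial_2D(0,H,T)|)$ of falling $u$. This cancels the term, and so
\begin{equation}\label{eq:Z}
Z_u(t)=Z_u(0)-\eta\sum_{w\to u}t_w+o(\eta).
\end{equation}

Create mass $\omega$ of link $u$. Let $x_u$ be the regular demand for $\ell_u$ at $t=0$, and define the supplies by
\begin{equation}\label{eq:supply}
s(\ell_u)=x_u+\frac{\omega d}2,\qquad
c\,s(\ell_u)+H\,s(h_u)=Z_u(0)+\omega H\,D(0,H,T)-\frac\eta2 .
\end{equation}
The identity $H\,D(0,H,T)=cd+H\,D(c,H,T)$ gives $H\,s(h_u)\ge(\omega cd-\eta)/2>0$. Round the regular masses and the supplies to rationals within $\eta^2$. Only finitely many values occur, because the degrees are bounded.

\paragraph{5. Set the Remaining Masses.}
For each local class $J$, create a constant mass of floor $J$ greater than $s(J)/d_0$. Let $C_1N$ bound the total mass of regular and link agents. Give each reference class supply $(C_1+1)N$ and floor mass $W_1N$, where $W_1d_0>C_1+1$.

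Let $CN$ bound the mass of all agents so far. Create mass $W_0N$ of anchors and give the top class supply $\sigma_0W_0N$. Here $W_0$ is a large constant, and $\sigma_0<1/2$ is a rational within $1/W_0$ of $A(0,T)$. Finally, add junk until goods and agents are equal in number. The market has $\Theta(N)$ agents and satisfies (a) and (b).

\paragraph{The Market for $\K$.}
Let $U_\nu$ be the open set of distributions $\nu'$ whose survival functions satisfy $\sup_{t\le2T}|\int_0^t(S'-S)|<\rho$. We choose $\eta$, then $W_0$, and then $\rho>0$, as the proof requires. Finitely many sets $U_\nu$ with $\nu\in\K$ cover $\K$. The final market is the disjoint union of the corresponding markets $\mathcal M_\nu$.

Given prices, each component defines a profile by clipping
\[
\frac1\eta\left(\frac Tc\cdot\frac{p(\ell_u)}{p(\mathrm{top})}-1\right)
\]
to $[0,1]$; use the zero profile if $p(\mathrm{top})=0$. We return the profile that $\kappa$-satisfies the most vertices.

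\subsubsection{Proof of Correctness}

We use two facts about approximate demands. Their proofs are in Appendix~\ref{app:tech}. The first limits purchases of worthless goods, the obstacle identified in \cite{BLXZ26,DFHM26}.

\begin{lemma}\label{lem:waste}
Let $0<p_0\le P$, and suppose an agent has utility one for a good of price at most $P$. Then each of its $\delta$-demands contains at most $(1+P)\delta/p_0$ units of goods that it does not value and that cost at least $p_0$.
\end{lemma}

\begin{lemma}\label{lem:limit}
Fix an agent's utilities on finitely many valued classes. Let $\delta_k\to0$ and $\nu_k\to\nu'$, and let the prices of these classes converge in $[0,\infty]$. Every limit of $\delta_k$-demands under $\nu_k$ is the $\nu'$-mean of a plan that, at the limit prices, is almost surely affordable and is optimal for almost every $b>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
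Suppose that no $\delta$ works. Then there are $\delta_k\to0$, graphs, and $\delta_k$-weak $\nu_k$-equilibria with $\nu_k\in\K$ for which every decoded profile violates more than $\gamma N$ vertices. Passing to a subsequence, we have $\nu_k\to\nu'$, and $\nu'$ lies in one of the chosen sets $U_\nu$. We study the component $\mathcal M_\nu$ and write $A'$ for the function $A$ of $\nu'$. Call an agent \emph{faulty} if its row is not a $\delta_k$-demand.

\emph{Passing to a limit.}
A nonfaulty agent holds at most $\E\min\{1,b/P\}+\delta_k/P$ units of goods that cost at least $P$. This tends to zero as $P\to\infty$, uniformly over the tight family $\K$. The top class of every component has supply $\Omega(N)$, so all top prices stay bounded.

Define the \emph{defect} of a class $J$ as the sum of three quantities: its clearing error; the amount held by faulty agents; and, if $p(J)\ge a/2$, the amount held by nonfaulty agents who do not value it. By Lemma~\ref{lem:waste}, the total defect divided by $N$ tends to zero.

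Call a vertex \emph{clean} if no faulty agent values its classes and both classes have defect at most $\xi_k$. If $\xi_k\to0$ slowly enough, the fraction of clean vertices tends to one. Degrees are bounded, so for large $k$ some violated vertex $u$ has only clean vertices within undirected distance two.

Pass to a subsequence on which the ball of radius three around $u$ is fixed. We may assume that the prices of its classes, of the reference classes, and of the top class converge in $[0,\infty]$. We may also assume that the average nonfaulty row converges for the anchors, for the floor agents of the reference classes, and for every type that values a local class within distance two of $u$. Lemma~\ref{lem:limit} describes these limits.

Consider the top class, the reference classes, and the local classes within distance two. In the limit, the demand for such a class from agents who value it is at most its supply. Equality holds if its price exceeds $a/2$. For top and reference classes, both sides are first divided by $N$.

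\emph{The top and reference prices.}
Write the top price as $\theta T$. If $\theta\le1/2$, each anchor demands at least $A'(0,T/2)$. This exceeds $\sigma_0$ for large $W_0$ and small $\rho$, which is impossible. Hence the top class clears, and
\[
\sigma_0-C/W_0\le A'(0,\theta T)\le\sigma_0 .
\]
By Lemma~\ref{lem:levels}(iii), we can choose $W_0$ and $\rho$ so that this forces $|\theta-1|\le\eta^2$.

If $p(J)>\theta f_J$, then $J$ lies strictly below the envelope of a floor agent for $J$, and that agent buys none of it. If $0<p(J)<\theta f_J$, then \eqref{eq:demand} shows that it buys
\[
A'(0,p(J))-A'(p(J),\theta T)\ \ge\ A'(0,3H)-A'(0,T/2)\ \ge\ d_0 .
\]
If $p(J)=0$, it buys at least $S'(0)-A'(0,\theta T)$, which obeys the same bound. Thus a reference class is overdemanded below $\theta f_J$ and underdemanded above it. Its price is exactly $\theta f_J$.

\emph{The local prices.}
Let $w$ be within distance two of $u$. The floor agents force $p(\ell_w)\ge\theta c$. If $\ell_w$ costs more than $\ell^+$, then its floor agents do not buy it. Neither does any other agent, since switching to $\ell^+$ would free money for the top class. This contradicts clearing. The same argument applies to $h_w$, so
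\[
p(\ell_w)=\theta c(1+\eta t_w),\qquad p(h_w)=\theta H(1+\eta\tilde t_w),\qquad t_w,\tilde t_w\in[0,1].
\]
Take $\rho\le\eta^2$. Replacing $\theta$ by one and $\nu'$ by $\nu$, and undoing the rounding, then changes each expression below by $O(\eta^2)$.

Now let $w$ be within distance one of $u$. We claim that $t_w=\tilde t_w$.
\begin{itemize}[leftmargin=*]
\item Suppose $t_w<\tilde t_w$. Then $\ell_w$ is strictly cheaper than its twin and is a vertex of the link agent's envelope. Its demand is at least $x_w+\omega d-O(\eta)$.
\item Suppose $t_w>\tilde t_w$. Then neither link agents nor floor agents buy $\ell_w$. Its demand is at most $x_w+O(\eta)$.
\end{itemize}
Since $\omega=\sqrt\eta$, both cases contradict the supply in \eqref{eq:supply} for small $\eta$.

\emph{The threshold conditions.}
Because $t_u=\tilde t_u$, the link agent's point for $\ell_u$ lies on the segment from the origin to its point for $h_u$. Its total spending on these two classes and their twins is therefore what it would spend on $h_u$ if $\ell_u$ were absent. Weighted by $c$ and $H$, its demand is $H\,D(0,H,T)+O(\eta)$.

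Add the weighted demands of the regular and link agents at $u$, counting the twins, and subtract the weighted supply. By \eqref{eq:Z}, \eqref{eq:supply}, and $\omega\eta=o(\eta)$, the result is
\[
\Lambda=\eta\Bigl(\frac12-\sum_{w\to u}t_w\Bigr)+o(\eta).
\]
If $t_u<1$, none of this demand goes to the twins, so $\Lambda\le0$. If $t_u>0$, the floor agents buy nothing, so clearing gives $\Lambda\ge0$. Choose $\eta$ so that the error term is at most $\kappa\eta/2$ in absolute value. Then a sum above $(1+\kappa)/2$ forces $t_u=0$, and a sum below $(1-\kappa)/2$ forces $t_u=1$.

The decoded values at $u$ and its neighbors converge to the numbers $t_w$. Hence $u$ is $\kappa$-satisfied for large $k$, a contradiction.
\end{proof}

\subsection{From Weak Equilibria to Fair and Efficient Allocations}\label{sec:pricefree}

\subsubsection{Construction}

Apply Theorem~\ref{thm:weak} to the point mass at one. It gives a constant $\delta$ and a market $\mathcal M$ with $n$ agents. Let $e$ be the indicator vector of the top goods. Choose a large integer constant $K$, and put $\epsilon=K^{-10}$.

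\paragraph{1. Replicate the Market.}
Make $K^2$ copies of every agent and every good.

\paragraph{2. Add the Chains.}
For each original agent $i$, add agents $(i,0),\dots,(i,K)$. Agent $(i,j)$ has utility vector $(1-j/K)e+(j/K)v_i$, extended to the copies of the goods.

\paragraph{3. Balance the Market.}
Add $(K+1)n$ further copies of one good that nobody values. The new market has $n'=(K^2+K+1)n\le2K^2n$ agents. At least $\sigma n'/2$ of its goods are top goods.

\subsubsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finding an exactly envy-free and Pareto efficient allocation is in PPAD \cite{CHR23}, which gives membership. For hardness, let $X$ be a rational solution for the new market, and put $u_k=v_k\cdot X_k$. Implicit constants below depend only on $\sigma$.

\emph{Prices.}
By the minimax theorem, the efficiency condition gives weights $\lambda\ge0$ with $\sum_k\lambda_k=n'$ and
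\[
\max_{Y\in\B_{n'}}\sum_k\lambda_kv_k\cdot Y_k\le\sum_k\lambda_ku_k+\epsilon n'.
\]
Assignment duality then gives $p$ and $\mu$ with
\begin{equation}\label{eq:dual}
\lambda_kv_{kj}\le p_j+\mu_k,\qquad \sum_jp_j+\sum_k\mu_k\le\sum_k\lambda_ku_k+\epsilon n'.
\end{equation}
These conditions are linear in $(\lambda,p,\mu)$, so we can find a solution in polynomial time. Shift $p$ and $\mu$ in opposite directions so that $\min_jp_j=0$. Then $\mu\ge0$. Put
\[
b_k=p\cdot X_k,\qquad g_k=\mu_k+b_k-\lambda_ku_k\ge0.
\]
By \eqref{eq:dual}, $\sum_kg_k\le\epsilon n'$.

Call an agent \emph{accurate} if its envy and $g_k$ are both at most $\zeta=K^{-5}$. By Markov's inequality, at most $2\zeta n'\le4n/K^3$ agents are inaccurate. Call an original agent \emph{good} if all its copies and its whole chain are accurate. All but $4n/K^3$ original agents are good.

\emph{Bounded weights.}
Let $\tau$ be the largest share of top goods in any row, so $\tau\ge\sigma/2$. Every accurate agent who values only top goods has a share of at least $\tau-\zeta$. For large $K$, property (b) implies that at least nine tenths of the copies of such agents are accurate, and that $\frac9{10}(\tau-\zeta)\le\frac12$. Thus $\tau\le2/3$, and property (a) gives $u_k\le5/6$ for every agent.

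Let $P$ be the lowest price of a top good. Then
\[
\lambda_k\le P+\mu_k\le P+\tfrac56\lambda_k+g_k,\qquad\text{so}\qquad\lambda_k\le6(P+g_k).
\]
Summing over $k$ gives $P\ge1/7$. Also $(\sigma n'/2)P\le\sum_jp_j\le2n'$, so $P\le4/\sigma$. Hence every accurate agent has $\lambda_k\le W$, where $W=6(4/\sigma+1)$.

\emph{Nearly equal budgets.}
For accurate agents $k$ and $l$, put $a_{kl}=(v_k-v_l)\cdot(X_k-X_l)$. Their envy bounds give
\[
a_{kl}\ge-2\zeta,\qquad v_k\cdot(X_k-X_l)\le a_{kl}+\zeta.
\]
Averaging the first inequality of \eqref{eq:dual} over $X_l$ gives $b_k-b_l\le\lambda_kv_k\cdot(X_k-X_l)+g_k$. Exchanging the roles of the two agents, we conclude that
\begin{equation}\label{eq:step}
|b_k-b_l|\le W(a_{kl}+2\zeta)+\zeta .
\end{equation}
Consecutive utility vectors in the chain of $i$ all differ by $(v_i-e)/K$. The corresponding terms $a_{kl}$ therefore telescope, and their sum is
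\[
\frac1K(v_i-e)\cdot\bigl(X_{(i,K)}-X_{(i,0)}\bigr)\le\frac1K .
\]
For two agents with equal utility vectors, $a_{kl}=0$.

Fix a good agent $i_0$, and let $b_*$ be the spending of $(i_0,0)$. Then $b_*\ge P(\tau-\zeta)=\Omega(1)$. If $k$ is a copy of a good agent $i$, apply \eqref{eq:step} along the path $(i_0,0),(i,0),\dots,(i,K),k$. This gives
\[
|b_k-b_*|\le W/K+(K+2)(2W+1)\zeta=O(1/K).
\]

\emph{Nearly optimal lotteries.}
For the same agent $k$, we have $\lambda_k\ge\lambda_ku_k\ge b_k-g_k=\Omega(1)$. If a lottery $y$ has $p\cdot y\le b_*$, then \eqref{eq:dual} gives
\[
\lambda_k(v_k\cdot y-u_k)\le b_*-b_k+g_k=O(1/K).
\]
Thus $X_k$ is an $O(1/K)$-demand at prices $p/b_*$ and budget one.

\emph{Returning to $\mathcal M$.}
Price each original good at the lowest price of its copies, divided by $b_*$. Give each original agent the average of its copies' lotteries, identifying all copies of a good. Every good agent receives an $O(1/K)$-demand. Only the chains and the goods added in Step~3 disturb clearing, so the total clearing error is at most $2(K+1)n/K^2$. For a large enough constant $K$, this is a $\delta$-weak equilibrium of $\mathcal M$, and Theorem~\ref{thm:weak} completes the proof.
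\end{proof}

\section{A Polynomial-Time Algorithm}

\subsection{Overview of the Construction}

With uniform budgets, the price of a chosen bundle is an affine function of the probability of receiving something at least as good. The equilibrium conditions become a linear complementarity problem. Its matrix is positive semidefinite, which is a discrete form of Hildenbrand's theorem \cite{Hil83}.

We state the result for general preferences. Goods have supplies $s\ge0$. Type $i$ has mass $m_i>0$ and a budget uniform on $[0,c_i]$, where $c_i>0$. It also has a list of distinct nonnegative bundles $x^{i1},x^{i2},\dots$, ordered from worst to best. It buys the best affordable bundle on its list, or nothing if none is affordable. All data are rational.

\begin{proposition}\label{prop:lcp}
In polynomial time one can compute rational prices $p\ge0$ at which expected demand is at most $s$, with equality for every good of positive price. A type that always buys a listed bundle has a listed bundle of cost zero.
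\end{proposition}

\subsection{The Complementarity Problem}

\begin{proof}[Proof of Proposition~\ref{prop:lcp}]
Introduce variables $\pi_{ik}\ge0$ and $p_j\ge0$, and put $L_{ik}=\sum_{l\ge k}\pi_{il}$. We require
\begin{align}
m_i\bigl(p\cdot x^{ik}-c_i(1-L_{ik})\bigr)&\ge0,&&\text{with equality if }\pi_{ik}>0,\label{eq:lcp1}\\
s_j-\sum_{i,k}m_i\pi_{ik}x^{ik}_j&\ge0,&&\text{with equality if }p_j>0.\label{eq:lcp2}
\end{align}
The blocks of the matrix that couple $\pi$ with $p$ are negative transposes of each other. Its quadratic form is therefore
\[
\sum_im_ic_i\sum_k\pi_{ik}L_{ik}=\frac12\sum_im_ic_i\Bigl(L_{i1}^2+\sum_k\pi_{ik}^2\Bigr)\ge0
\]
for all real arguments. The inequalities are feasible: put $\pi_{ik}=1$ when $x^{ik}=0$, put $\pi_{ik}=0$ otherwise, and take all prices large. A feasible linear complementarity problem with a positive semidefinite matrix has a solution \cite{CPS92}. Its solutions are the minimizers of a convex quadratic program, so one can be found exactly in polynomial time \cite{KTK79}.

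Suppose $\pi_{ik}>0$. By \eqref{eq:lcp1}, bundle $k$ costs $c_i(1-L_{ik})$, and every better bundle costs at least $c_i(1-L_{i,k+1})$. Hence bundle $k$ is chosen on a budget interval of length $c_i\pi_{ik}$. Nonnegative costs give $L_{i1}\le1$, so these intervals partition $[c_i(1-L_{i1}),c_i]$ up to endpoints. No bundle is affordable at lower budgets. Thus $\pi_{ik}$ is the probability of buying bundle $k$, and \eqref{eq:lcp2} is the clearing condition. If $L_{i1}=1$, the worst bundle with positive probability costs zero.
\end{proof}

\subsection{Matching Markets}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:dichotomy} and~\ref{thm:gini}]
First let $\nu$ be a finite mixture of uniform distributions on intervals $[0,c_r]$, with rational data. Make one type for each agent and each component of the mixture, with the weight of that component as its mass. Its list contains all lotteries on at most two goods whose probabilities are multiples of $1/K$. Order the list by the agent's utility, breaking ties arbitrarily, and apply Proposition~\ref{prop:lcp}.

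If all prices were positive, all $n$ units would be sold. Every type would then always buy a listed lottery, so some lottery would be free, a contradiction. Hence some good is free and every agent always buys a lottery. Total demand is $n$, so every good clears exactly.

At each budget some optimal lottery uses at most two goods. Rounding it toward the cheaper good gives an affordable listed lottery and loses at most $1/K$. The result is therefore a $(1/K)$-approximate $\nu$-equilibrium in which nobody overspends. It is exactly envy-free, because all agents choose from the same list with the same budget distribution. The uniform distribution on $[0,2]$ has mean one and Gini index $1/3$, which proves the upper bound in Theorem~\ref{thm:gini}.

For a general declining $\nu$, write $b=UC$. Round $C$ up to a positive multiple of $\delta/2$, and cap it at a value that $C$ exceeds with probability at most $\delta/4$. Make the probabilities rational by moving at most $\delta/4$ of the probability to the smallest value. Call the result $C'$, and put $b'=UC'$. Then
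\begin{equation}\label{eq:couple}
\Pr[b'<b]\le\delta/2,\qquad\E(b'-b)_+\le\delta/2 .
\end{equation}
Solve the market for $b'$ with $K\ge2/\delta$, obtaining plans $y'$. By Jensen's inequality and \eqref{eq:couple}, the plans $y(b)=\E[y'(b')\mid b]$ show that the same allocation is a $\delta$-approximate $\nu$-equilibrium.
\end{proof}

\subsection{Course Allocation}

In Budish's model \cite{Bud11}, each of $N$ students ranks a list of schedules, including the empty one. A schedule contains at most $q$ of the $M$ courses. The clearing error is the Euclidean norm of excess demand, ignoring unfilled seats in free courses. Budish proves that error $\sqrt{\min\{2q,M\}M}/2$ is attainable with nearly equal budgets. Finding such an outcome is PPAD-hard \cite{OPR16}.

\begin{corollary}\label{cor:course}
In polynomial time one can compute prices and deterministic budgets with Gini index at most $1/3+O(M/N)$, such that the students' best affordable schedules meet Budish's error bound.
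\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:lcp} with all $c_i=2$. Label each schedule of positive probability by the midpoint of its budget interval. Over a random student and schedule, the labels have mean one and, by Jensen's inequality, $\E|b-b'|\le2/3$.

Consider the polytope of lottery profiles on these schedules that have the same total demand and the same mean label. If $F$ is the distribution function of the labels, then $\E|b-b'|=2\int F(1-F)$, which is concave on this polytope. We can therefore move to a vertex without increasing it. At the vertex, the support sizes $r_i$ satisfy $\sum_i(r_i-1)\le M+1$. Drop the constraint on the mean and shrink supports until $\sum_i(r_i-1)\le M$.

Now round the lotteries independently. Two schedules differ in at most $Q=\min\{2q,M\}$ courses, so the expected squared error is at most
\[
\sum_i\frac Q2\Bigl(1-\frac1{r_i}\Bigr)\le\frac{QM}4 .
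\]
The method of conditional expectations finds an outcome within this bound. Give each student the label of its schedule as its budget. The last two steps change at most $M+1$ students, so they change the mean and $\E|b-b'|$ by $O(M/N)$.
\end{proof}

\section{Conclusion}

The difficulty of the HZ mechanism belongs to the goals it serves: fairness and efficiency cannot both be approximated arbitrarily well in polynomial time unless PPAD is easy. Among markets with a common budget distribution, the tractable ones are exactly those that satisfy Hildenbrand's condition, and the least tractable Gini index is $1/3$.

The optimal constant in Theorem~\ref{thm:main} remains open, as does the optimal additive error for HZ. Our threshold also assumes that budgets are drawn independently of preferences. An algorithm that assigns budgets according to preferences might achieve a Gini index below $1/3$.

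\section*{Use of AI Tools}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\appendix

\section{Additional Related Work}

Vazirani and Yannakakis \cite{VY25} solve HZ for two utility values. Panageas, Shein, Taherijam, and Vazirani \cite{PSTV26} prove hardness for three. Tr\"obst and Vazirani \cite{TV24} obtain exact efficiency with envy factor $2+\epsilon$ from Nash bargaining. Their lower bound introduces the interpolating agents and the scarce common favorite that we use in Section~\ref{sec:pricefree}. It builds on the continuum characterization of Ashlagi and Shi \cite{AS16}, and it connects every pair of agents using inverse-polynomial steps.

Threshold games were first reduced to HZ in \cite{CCPY22}. Counting the gadgets corrupted by wasteful purchases comes from \cite{BLXZ26,DFHM26}. Fixing price ratios by making an agent indifferent among several goods is used by the node agents of \cite{LTY26}. Chen, Paparas, and Yannakakis \cite{CPY17} showed that non-monotone demand can be turned into PPAD-hardness in exchange markets that also contain linear traders. Our reduction follows that principle, but all of its agents have unit demand and the same prescribed budget distribution.

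The algorithm of \cite{LTY26} also rests on a monotone map. Nguyen, Teytelboym, and Vardi \cite{NTV25} study competitive equilibrium from random incomes for combinatorial assignment. For public goods, the closest precedents of Proposition~\ref{prop:lcp} are stable lotteries \cite{CJMW19} and Lindahl equilibria with random incomes \cite{SN26}. Quah \cite{Qua00} extends Hildenbrand's theorem to more distributions by restricting preferences.

\section{Technical Details of the Hardness Reduction}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
We first find a non-atom $c$ and a number $h\in(0,c)$ with
\begin{equation}\label{eq:giffen}
S(c)>A(c-h,c+h).
\end{equation}
If there were none, the reverse inequality would hold for every $h$ and almost every $c>h$. Smooth mollifications of $S$ would inherit it, and Taylor expansion would show that they are convex. They converge to $S$ at its continuity points. Since $S$ is right-continuous, it would be convex on $[0,\infty)$, contrary to assumption.

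There are countably many atoms, so some $z>0$ has no positive rational multiple that is an atom. Since $S$ is continuous at $c$ and \eqref{eq:giffen} is strict, we may move $c$ and $h$ into $z\mathbb Q$. Put $a=c-h$ and $a'=c+h$. We choose $H$ and $T$ in $z\mathbb Q$ as well. At non-atoms $A$ is differentiable, with
\[
\partial_1A(p,q)=\frac{A(p,q)-S(p)}{q-p},\qquad
\partial_2A(p,q)=\frac{S(q)-A(p,q)}{q-p}.
\]
Hence $\partial_2D(a,c,a')=\frac2h\bigl(S(c)-A(a,a')\bigr)>0$.

By \eqref{eq:giffen}, $S(c)>0$. Choose $H>a'$ so large that $2A(c,H)<S(c)$. Then $\beta\ge0$ and
\[
\alpha-\beta=\frac{S(c)+S(H)-2A(c,H)}{H-c}>0,\qquad d\ge S(c)-A(c,H)>0.
\]
Moreover $S(H)<S(c)$, so $A(0,p)>S(p)$ for all $p\ge H$. Thus $A(0,\cdot)$ is strictly decreasing there. Finally,
\[
\partial_2D(0,H,T)\le\frac{S(H)-A(0,H)}H+\frac1{T-H},
\]
and $A(0,T)\to0$ as $T\to\infty$. A large $T$ gives the remaining claims.
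\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:waste}]
Fix a budget $b$. Let the plan hold $z$ units of the goods in question, overspend by $o\ge0$, and lose utility $l\ge0$, where $o$ and $l$ are the positive parts in Definition~\ref{def:eq}. Suppose $p_0z>o$. Replace these goods by $(p_0z-o)/P\le z$ units of the utility-one good, and fill the remainder with a free good. The new lottery is affordable, so $l\ge(p_0z-o)/P$. In all cases $p_0z\le o+Pl$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
The joint laws of the budget $b_k$ and the planned quantities $Y_k$ are tight. By Skorokhod's theorem, along a subsequence we may assume that $(b_k,Y_k)\to(b,Y)$ almost surely. The overspending and the utility loss tend to zero in mean, so we may assume that they tend to zero almost surely too. With the convention $0\cdot\infty=0$, it follows that $p\cdot Y\le b$.

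If $b>0$ and $y$ is affordable at $(p,b)$, then for every $\xi\in(0,1)$ the vector $(1-\xi)y$ is affordable at step $k$ for all large $k$. Hence $Y$ has at least the utility of $y$. The plan $y(b)=\E[Y\mid b]$ has the required properties.
\end{proof}

\paragraph{Existence of Approximate Equilibria.}
Given $\nu$ and $\delta$, cap $b$ at a value it exceeds with probability at most $\delta/4$. Replace it by zero with probability $\delta/4$, and add an independent uniform variable on $[0,\delta/2]$. The resulting budget $b'$ satisfies \eqref{eq:couple}, is bounded and atomless, and has zero in its support. Expected demand from the finite lists of Section~4.3 is then continuous in the prices. Apply Brouwer's theorem on a large box to the map that adds excess demand to the prices and clips the result. At a fixed point no good is overdemanded, and all goods of positive price are sold. Since budgets can be arbitrarily small, the argument of Section~4.3 gives a free good, exact clearing, and a $\delta$-approximate $\nu$-equilibrium.

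\end{document}
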